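\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\cd}{{\mathbf{cd}}}
\newcommand{\sfL}{{\mathsf L}}
\newcommand{\sfR}{{\mathsf R}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pyr}{\operatorname{Pyr}}
\newcommand{\tpsi}{\widetilde{\psi}}
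\newcommand{\demph}[1]{{\sl #1}}

\begin{document}

\title[Complete $\cd$-indices span]{A proof that the complete $\cd$-indices of
 Bruhat intervals span}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{05E05, 05E16, 06A07, 20F55}

\keywords{Bruhat order, Bruhat graph, complete cd-index, quasisymmetric functions,
 Grassmannian permutations, Kazhdan--Lusztig polynomials}

\begin{abstract}
 We prove the conjecture of Brenti and Caselli that the complete $\cd$-indices of
 the Bruhat intervals of a given length span all $\cd$-polynomials of the permitted
 degrees.
 In fact, intervals in symmetric groups suffice, and they span over the integers.
 Our proof computes the quasisymmetric functions of chains between certain
 Grassmannian permutations and uses the invariance of descents under relabeling.
 Consequently, a linear formula for Kazhdan--Lusztig polynomials in terms of Bruhat
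 paths that holds in symmetric groups holds in every Coxeter group.
 We also give a counterexample to a nonnegativity conjecture of Ehrenborg and Readdy
 for balanced digraphs.
\end{abstract}

\maketitle

\section*{Introduction}

The numbers of chains in an Eulerian poset, counted by the ranks of their elements,
satisfy many linear relations.
Bayer and Billera found all of these in 1985~\cite{BaBi}, and they showed that there
are no others by constructing enough polytopes from pyramids and bipyramids.
The $\cd$-index~\cite{BK} is a noncommutative polynomial that records the chain
numbers with these redundancies removed.

An interval in the Bruhat order of a Coxeter group is Eulerian, but it has more
structure than its chains.
Its maximal chains are the longest paths in its Bruhat graph, and this graph may also
have shorter paths.
A reflection order~\cite{Dyer} gives each path a descent set, and Brenti showed that
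the Kazhdan--Lusztig polynomial of the interval is a linear function of the numbers of
paths with given length and descent set~\cite{Brenti}.
Billera and Brenti~\cite{BiBr} encoded these numbers in a nonhomogeneous polynomial,
the \demph{complete $\cd$-index}.
For an interval of length $n$, its components have degrees $n{-}1,n{-}3,\dotsc$, and
the first is the usual $\cd$-index.

Any linear relation among the coefficients of the complete $\cd$-index could be used
to shorten the formulas for Kazhdan--Lusztig polynomials.
Reading~\cite{Reading} settled the question of relations in the top degree, when all
Coxeter groups are allowed.
Brenti and Caselli~\cite{BC} gave an explicit formula for Kazhdan--Lusztig polynomials
and showed that it has no linear simplification valid for intervals of all lengths at
once.
Their examples come from Coxeter groups in which no two generators commute.
This left open the possibility of relations that depend upon the length of the
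interval, as the formula itself does.
They conjectured~\cite[\S 6.5]{BC} that there are none:
\demph{the complete $\cd$-indices of the Bruhat intervals of length $n$ span the space
of $\cd$-polynomials whose components have degrees $n{-}1,n{-}3,\dotsc$}.

We prove this conjecture in a form that is stronger in two ways.
The intervals may be taken in the symmetric group $S_{2n}$, and they span over $\Z$.
Thus there are no unexpected linear relations or linear congruences, even in type $A$.
To our knowledge, the statement for symmetric groups is new already in the top degree.
It implies that no linear formula for Kazhdan--Lusztig polynomials in terms of these
path numbers is special to the symmetric groups.

Two steps of our proof have parallels in the study of chains in the Grassmannian-Bruhat order by Bergeron
and Sottile~\cite{BS_Duke,Monoide} and by Assaf, Bergeron, and Sottile~\cite{ABS}.
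They treat a chain as a sequence of transpositions, and they control the
quasisymmetric function of an interval through two principles.
Any two chains are connected by local substitutions, and descents are unchanged by an
order-preserving relabeling.
In~\cite{ABS}, relabeling is used to compress every short chain into a small symmetric
group.
We use an analog of the first principle to determine a family of intervals between Grassmannian
permutations, whose products turn out to span in the top degree.
We use relabeling in the opposite direction.
Inserting fixed points lengthens an interval without changing its shortest paths, and
this moves the top-degree construction into every lower degree.
We do not use the Schur-positivity results of~\cite{ABS}.

The last algebraic step in top degree is a version of the pyramid and bipyramid
argument of Bayer and Billera.
We carry it out with a derivation of Ehrenborg and Readdy~\cite{ER98}, in the manner
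of~\cite{BER}.
Our intervals are face lattices of cones, as are all Bruhat intervals that are
lattices, by recent work of Gao and Gui~\cite{GG}.
We need these cones explicitly, and so we give a direct proof.

The relations encoded by the complete $\cd$-index hold in the generality of the
balanced digraphs of Ehrenborg and Readdy~\cite{ER20}.
They conjectured that a balanced digraph whose labels are linearly ordered has a
nonnegative $\cd$-index.
We show that this fails for a labeling of the Boolean lattice of rank three.
Our example is not a labeled Bruhat graph, and we make no claims about linear
inequalities for Bruhat intervals.

Section~\ref{S:one} reviews quasisymmetric functions and the complete $\cd$-index, and
it states our main result (Theorem~\ref{Th:Main}).
In Section~\ref{S:two} we identify our intervals (Lemma~\ref{L:interval}), show that
their products span in the top degree (Proposition~\ref{P:top}), and deduce the
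theorem.
We close with the cases of lengths three and four and the counterexample.

\section{Quasisymmetric functions, Bruhat paths, and the complete
 $\cd$-index}\label{S:one}

We fix notation for quasisymmetric functions, recall the results of Billera and Brenti
that we need, and state our theorem and its consequence for Kazhdan--Lusztig
polynomials.

\subsection{Quasisymmetric functions and $\cd$-polynomials}

We work with quasisymmetric functions in $x_1,x_2,\dotsc$ that have integer
coefficients and no constant term.
They have a monomial basis, indexed by compositions
$\alpha=(\alpha_1,\dotsc,\alpha_l)$, and a fundamental basis, indexed by a degree $m$
and a subset $D$ of $[m{-}1]:=\{1,\dotsc,m{-}1\}$,
\[
  M_\alpha\ :=\ \sum_{i_1<\dotsb<i_l} x_{i_1}^{\alpha_1}\dotsb x_{i_l}^{\alpha_l}
  \qquad\mbox{and}\qquad
  Q_{m,D}\ :=\ \sum_{\substack{i_1\leq\dotsb\leq i_m\\ j\in D\Rightarrow i_j<i_{j+1}}}
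   x_{i_1}\dotsb x_{i_m}\,.
\]
Set $p:=x_1+x_2+\dotsb$.
For a quasisymmetric function $f$ and $t\geq 0$, write $f[t]$ for the polynomial
obtained by setting $x_i=0$ for all $i>t$.

Let $\ba,\bb$ be noncommuting variables of degree one, and set
\[
  \bc\ :=\ \ba+\bb\,,\qquad \bd\ :=\ \ba\bb+\bb\ba\,,\qquad \be\ :=\ \ba-\bb\,.
\]
Let $\gamma$ be the linear isomorphism from quasisymmetric functions to
$\Z\langle\ba,\bb\rangle$ that sends $Q_{m,D}$ to the word of length $m{-}1$ with
$\bb$ in the positions of $D$ and $\ba$ elsewhere.
As $\ba=\be+\bb$, we have
\[
  \gamma(M_\alpha)\ =\
  \be^{\alpha_1-1}\,\bb\,\be^{\alpha_2-1}\,\bb\dotsb\bb\,\be^{\alpha_l-1}\,.
\]
Write $\calC_j$ for the free $\Z$-module spanned by the words in $\bc$ and $\bd$ of
degree $j$.
An element of $\Z\langle\ba,\bb\rangle$ that is a rational combination of such words
is an integer combination of them~\cite[\S 3]{ER20}.

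Let $G$ be the derivation of $\Z\langle\ba,\bb\rangle$ with $G(\ba)=\bb\ba$ and
$G(\bb)=\ba\bb$.
Then $G(\bc)=\bd$ and $G(\bd)=\bc\bd$.
Set
\[
  \Pyr(y)\ :=\ y\bc+G(y)\,.
\]
Both $G$ and $\Pyr$ map $\calC_j$ into $\calC_{j+1}$.
For a quasisymmetric function $f$, define
\begin{equation}\label{Eq:D}
  \calD f\ :=\ \sum_{j\geq 1}\bigl(f[j]-f[j{-}1]\bigr)\bigl(p[j]+p[j{-}1]-p\bigr)\,.
\end{equation}
The first assertion below is the pyramid formula of~\cite{ER98}.

\begin{lemma}\label{L:operators}
 If $f$ is quasisymmetric, then $\gamma(pf)=\Pyr(\gamma(f))$.
 Moreover, $\calD f$ is quasisymmetric and $\gamma(\calD f)=G(\gamma(f))$.
\end{lemma}

\begin{proof}
 It suffices to treat $f=M_\alpha$.
 Set $y:=\gamma(M_\alpha)$.
 We have $G(\bb)=\be\bb+\bb\bb$ and $G(\be)=\bb\be-\be\bb$, so that
 $G(\be^i)=\bb\be^i-\be^i\bb$.
 When we expand $G(y)$, the negative term from each power of $\be$ except the last
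 cancels the term $\bb\bb$ from the following letter.
 The last negative term is $-y\bb$, and adding $y\bc=y\be+2y\bb$ to it leaves
 $y\be+y\bb$.
 The remaining terms of $\Pyr(y)$ correspond to all ways of inserting a part $1$ into
 $\alpha$ or of increasing a part of $\alpha$ by $1$.
 This is the rule for $pM_\alpha$.

 Next, we have
 \[
   pf-\calD f\ =\ \sum_{j\geq1}\bigl(f[j]-f[j{-}1]\bigr)
     \Bigl(x_j+2\sum_{i>j}x_i\Bigr)\ =\
   M_{(\alpha_1,\dotsc,\alpha_l+1)}+2M_{(\alpha_1,\dotsc,\alpha_l,1)}\,.
 \]
 The image of this under $\gamma$ is $y\be+2y\bb=y\bc$, and thus
 $\gamma(\calD f)=G(y)$.
\end{proof}

A finite graded poset $P$ of positive rank with least element $\hat0$ and greatest
element $\hat1$ has the \demph{flag quasisymmetric function}
\[
  F(P)\ :=\ \sum_{\hat0=z_0\leq z_1\leq z_2\leq\dotsb}\ \prod_{t\geq 1}
    x_t^{\rk z_t-\rk z_{t-1}}\,,
\]
the sum over all multichains with $z_t=\hat1$ for large $t$.
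It satisfies $F(P\times P')=F(P)F(P')$~\cite{Eh}.

\subsection{The complete $\cd$-index}

Let $W$ be a Coxeter group with length function $\ell$.
Its \demph{Bruhat graph} has an edge $z\to tz$ with label $t$ whenever $t$ is a
reflection and $\ell(z)<\ell(tz)$.
We have $u\leq v$ in the Bruhat order when there is a directed path from $u$ to $v$,
and the \demph{length} of the interval $[u,v]$ is $\ell(v)-\ell(u)$.

Fix a reflection order~\cite{Dyer}.
A path $c$ with labels $t_1,\dotsc,t_m$ has length $m$ and descent set
$\Des(c):=\{i\mid t_i>t_{i+1}\}$.
For $u<v$, let $b_{m,D}(u,v)$ be the number of paths from $u$ to $v$ of length $m$
with descent set $D$.
The \demph{complete $\cd$-index} of $[u,v]$ is
\[
  \tpsi_{u,v}\ :=\ \gamma\Bigl(\sum_{m,D} b_{m,D}(u,v)\,Q_{m,D}\Bigr)\,.
\]
Paths of length $m$ give its component of degree $m{-}1$.

\begin{proposition}[\cite{BiBr}, \S 2]\label{P:BiBr}
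 Let $[u,v]$ have length $n\geq 1$.
 Then $\tpsi_{u,v}$ does not depend upon the reflection order, it lies in
 $\calC_{n-1}\oplus\calC_{n-3}\oplus\dotsb$, and its component of degree $n{-}1$ is
 $\gamma(F([u,v]))$.
\end{proposition}

In the symmetric group $S_N$ we write permutations in one-line notation.
The reflections are the transpositions $t_{ab}$ with $a<b$, and there is an edge
$z\to t_{ab}z$ exactly when the value $a$ precedes the value $b$ in $z$.
We use the reflection order in which the $t_{ab}$ are ordered lexicographically by
$(a,b)$.

We also need two standard facts about Bruhat intervals~\cite[\S 2.7]{BjBr}.
An interval of length two has exactly two middle elements.
Intervals are shellable, and so any two maximal chains of an interval are connected by
a sequence of \demph{substitutions}, each of which changes one element of a chain.

\subsection{The spanning theorem}

\begin{theorem}\label{Th:Main}
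 For every $n\geq 1$, the complete $\cd$-indices of the Bruhat intervals of length $n$
 in $S_{2n}$ span $\calC_{n-1}\oplus\calC_{n-3}\oplus\dotsb$ over $\Z$.
\end{theorem}

We prove this in Section~\ref{S:two}.
It implies the conjecture of Brenti and Caselli.

Let $P_{u,v}(q)$ be the Kazhdan--Lusztig polynomial of an interval of length $n$, which
has degree less than $n/2$.
By Brenti's formula~\cite{Brenti} (see also~\cite[\S 5.5]{BjBr}), there are
polynomials $\Upsilon_{m,D}\in\Z[q]$, independent of the group and the interval, such
that
\begin{equation}\label{Eq:Brenti}
  P_{u,v}(q)-q^nP_{u,v}(1/q)\ =\
  \sum_{m,D} q^{(n-m)/2}\,\Upsilon_{m,D}(q)\,b_{m,D}(u,v)\,.
\end{equation}

\begin{corollary}\label{C:transfer}
 Fix $n\geq 1$.
 \begin{enumerate}
  \item A linear equation or linear congruence among the numbers $b_{m,D}(u,v)$ and
    the coefficients of $P_{u,v}$ that holds for all intervals of length $n$ in
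    $S_{2n}$ holds for all intervals of length $n$ in all Coxeter groups.
  \item There is exactly one linear map
    $\calC_{n-1}\oplus\calC_{n-3}\oplus\dotsb\to\R[q]$ that sends $\tpsi_{u,v}$ to
    $P_{u,v}$ for all intervals of length $n$ in $S_{2n}$.
 \end{enumerate}
\end{corollary}

\begin{proof}
 By~\eqref{Eq:Brenti}, each of the numbers in (1) is a $\Z$-linear function of
 $\tpsi_{u,v}$, and this function depends only upon $n$.
 This gives the existence of the map in (2).
 By Theorem~\ref{Th:Main}, a homomorphism of abelian groups that vanishes on the
 complete $\cd$-indices from $S_{2n}$ vanishes on all of
 $\calC_{n-1}\oplus\calC_{n-3}\oplus\dotsb$.
 This gives the uniqueness in (2), and with Proposition~\ref{P:BiBr} it gives (1).
\end{proof}

\section{Intervals that span}\label{S:two}

We attach to certain words a graph, a lattice, and a pair of Grassmannian
permutations.
We show that the lattice is the Bruhat interval between these permutations, compute its
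quasisymmetric function, and then insert fixed points.

\subsection{Ladders}

\begin{definition}\label{D:ladder}
 A \demph{ladder word} is a word $w=w_1\dotsb w_N$ in the letters $\sfL,\sfR$ that
 begins with $\sfL$, ends with $\sfR$, and has no two consecutive letters $\sfL$.
 Its \demph{degree} is $N{-}1$.
 Let $\lambda_1<\dotsb<\lambda_r$ be the positions of $\sfL$ in $w$ and
 $\rho_1<\dotsb<\rho_s$ be the positions of $\sfR$.
 We call these the \demph{left} and \demph{right vertices}, and we call the two sets
 the \demph{sides}.
 The \demph{ladder} $\Gamma_w$ is the directed graph on $[N]$ with \demph{left edges}
 $\lambda_i\to\lambda_{i+1}$, \demph{right edges} $\rho_j\to\rho_{j+1}$, and
 \demph{rungs} $\lambda_i\to\lambda_i{+}1$.
\end{definition}

Every ladder word is obtained from $\sfL\sfR$ in a unique way by repeatedly appending
$\sfR$ or $\sfL\sfR$.
The graph $\Gamma_w$ is connected, and its set $E$ of edges has $N{+}r{-}2$ elements.
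For $1\leq i<r$ it has two paths from $\lambda_i$ to $\lambda_{i+1}{+}1$ that we name.
The path $A_i$ is the rung at $\lambda_i$ followed by right edges, and the path $B_i$
is the left edge at $\lambda_i$ followed by the rung at $\lambda_{i+1}$.

A subset $S\subseteq E$ is \demph{closed} if, for each $i$, we have $A_i\subseteq S$
exactly when $B_i\subseteq S$.
Let $\calL_w$ be the poset of closed sets, ordered by inclusion.
The \demph{blocks} of $S$ are the connected components of the graph $([N],S)$.

\begin{example}\label{Ex:ladder}
 Here is the ladder of $w=\sfL\sfR\sfL\sfR\sfR\sfL\sfR$, with its left vertices in the
 first row.
 \[
   \begin{array}{ccccccc}
     1&\to&3&\multicolumn{3}{c}{\xrightarrow{\hspace{40pt}}}&6\\
     \downarrow&&\downarrow&&&&\downarrow\\
     2&\to&4&\to&5&\to&7
   \end{array}
 \]
 We have $A_1=\{12,24\}$, $B_1=\{13,34\}$, $A_2=\{34,45,57\}$, and $B_2=\{36,67\}$.
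\end{example}

A \demph{height function} is a function $h\colon[N]\to\R$ that weakly increases along
every edge.
If $a$ is a left vertex and $b>a$ is a right vertex, then there is a directed path from
$a$ to $b$.
Thus a height function satisfies
\begin{equation}\label{Eq:height}
  a<b\ \Longrightarrow\ h(a)\leq h(b)\,,\qquad
  \mbox{unless $a$ is right and $b$ is left.}
\end{equation}
Let $Z(h)$ be the set of edges along which $h$ is constant.
The next lemma is a case of the description of the faces of an order
cone~\cite{Stanley}.

\begin{lemma}\label{L:cone}
 The closed sets are exactly the sets $Z(h)$, and a closed set is determined by its
 blocks.
 The poset $\calL_w$ is graded of rank $N{-}1$, with
 \begin{equation}\label{Eq:rank}
   \rk S\ =\ N-\#\{\mbox{blocks of }S\}\ =\ |S|-\#\{i\mid A_i\subseteq S\}\,,
 \end{equation}
 and each of its intervals of length two has exactly two middle elements.
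\end{lemma}

\begin{proof}
 Modulo constants, the height functions form a pointed polyhedral cone of dimension
 $N{-}1$, whose faces correspond to the sets $Z(h)$.
 Record a function on $[N]$ by its vector $\delta\in\R^E$ of increments along the
 edges.
 Then
 \begin{equation}\label{Eq:cells}
   \sum_{\varepsilon\in A_i}\delta_\varepsilon\ =\
   \sum_{\varepsilon\in B_i}\delta_\varepsilon\qquad\mbox{for }1\leq i<r\,.
 \end{equation}
 The edges of $B_i$ occur in none of the first $i{-}1$ equations, so these equations
 are independent.
 As $|E|-(r{-}1)=N{-}1$, every solution of~\eqref{Eq:cells} is a vector of increments.

 Each $Z(h)$ is closed, by~\eqref{Eq:cells}.
 Conversely, let $S$ be closed, and set $\delta=0$ on $S$.
 Give arbitrary positive values to the right edges outside $S$, and also to the first
 rung if it is outside $S$.
 For $i=1,\dotsc,r{-}1$ in turn, the values on $A_i$ are now known.
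 Their sum is positive exactly when $B_i\not\subseteq S$, and in that case we divide it
 equally among the edges of $B_i\setminus S$.
 This produces $h$ with $Z(h)=S$.
 As $h$ is constant on each block, $S$ consists of all edges whose ends lie in one
 block.

 Thus $\calL_w$ is the dual of the face lattice of the cone.
 It is therefore graded, its rank function is codimension, and its intervals of length
 two have two middle elements.
 The face of $S$ spans the functions that are constant on blocks, which gives the first
 formula in~\eqref{Eq:rank}.
 In terms of increments, it spans the subspace of $\R^{E\setminus S}$ defined by the
 equations~\eqref{Eq:cells} with $B_i\not\subseteq S$.
 These are independent as before, which gives the second formula.
\end{proof}

\subsection{Intervals between Grassmannian permutations}

For a ladder word $w$, define permutations in $S_N$ by
\[
  u_w\ :=\ \lambda_1\dotsb\lambda_r\;\rho_1\dotsb\rho_s
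  \qquad\mbox{and}\qquad
  v_w\ :=\ \lambda_2\dotsb\lambda_r\,\rho_s\;\lambda_1\,\rho_1\dotsb\rho_{s-1}\,.
\]
In Example~\ref{Ex:ladder}, these are $1362457$ and $3671245$.
Since $\lambda_1=1$ and $\rho_s=N$, neither permutation has a descent outside of
position $r$.
Such a permutation $z$ has length $\sum_{i\leq r}(z(i)-i)$, and so
\begin{equation}\label{Eq:length}
  \ell(v_w)-\ell(u_w)\ =\ N-1\,.
\end{equation}
The quotient $v_wu_w^{-1}$ is the $N$-cycle
\begin{equation}\label{Eq:cycle}
  (\lambda_1,\dotsc,\lambda_r,\rho_s,\dotsc,\rho_1)\,.
\end{equation}
For a closed set $S$, let $\zeta_S$ be the permutation whose cycles are the blocks of
$S$, each in the cyclic order induced by~\eqref{Eq:cycle}.

\begin{lemma}\label{L:interval}
 The map $\varphi\colon S\mapsto\zeta_Su_w$ is an isomorphism of posets from $\calL_w$
 to the Bruhat interval $[u_w,v_w]$.
\end{lemma}

\begin{proof}
 The map is injective by Lemma~\ref{L:cone}, and $\varphi(\emptyset)=u_w$ and
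 $\varphi(E)=v_w$.
 We first show that if $S'$ covers $S$, then $\varphi(S)\to\varphi(S')$ is an edge of
 the Bruhat graph.

 By~\eqref{Eq:rank}, the blocks of $S'$ are obtained by merging two blocks $X,Y$ of
 $S$.
 Name them so that $\Gamma_w$ has an edge from $X$ to $Y$, and choose a height function
 $h$ with $Z(h)=S$.
 Then $h(X)<h(Y)$.
 By~\eqref{Eq:height}, on either side the vertices of $X$ are smaller than those of
 $Y$.
 Thus the cyclic order on $X\cup Y$ consists of two arcs:
 \begin{itemize}
  \item the right vertices of $X$ in decreasing order, followed by its left vertices in
     increasing order, and
  \item the left vertices of $Y$ in increasing order, followed by its right vertices in
     decreasing order.
 \end{itemize}
 Let $\xi^-,\xi^+$ be the first and last vertices of the first arc, and let
 $\eta^-,\eta^+$ be those of the second.
 The permutations $\zeta_S$ and $\zeta_{S'}$ agree, except that
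 \[
   \zeta_S\colon\ \xi^+\mapsto\xi^-,\ \ \eta^+\mapsto\eta^-
   \qquad\mbox{while}\qquad
   \zeta_{S'}\colon\ \xi^+\mapsto\eta^-,\ \ \eta^+\mapsto\xi^-.
 \]
 So $\varphi(S')$ is obtained from $\varphi(S)$ by interchanging the values $\xi^-$ and
 $\eta^-$.
 These occupy the positions in $\varphi(S)$ that $\xi^+$ and $\eta^+$ occupy in $u_w$.
 It suffices to show that $\xi^+$ precedes $\eta^+$ in $u_w$ and that $\xi^-<\eta^-$.

 Suppose that $\xi^+$ is right and $\eta^+$ is left.
 Then $X$ has only right vertices and $Y$ has only left vertices, which is impossible as
 there is an edge from $X$ to $Y$.
 Hence either $\xi^+$ is left and $\eta^+$ is right, or they lie on the same side and
 $\xi^+<\eta^+$.
 In both cases $\xi^+$ precedes $\eta^+$ in $u_w$.

 Suppose that $\xi^-$ is left and $\eta^-$ is right.
 Then $X$ has only left vertices and $Y$ has only right vertices, so the edge from $X$
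 to $Y$ is a rung $a\to a{+}1$.
 Thus $\xi^-=\min X\leq a<a{+}1\leq\max Y=\eta^-$.
 In all other cases, $\eta^-<\xi^-$ would give $h(Y)\leq h(X)$ by~\eqref{Eq:height},
 which is false.
 Thus $\varphi(S)\to\varphi(S')$ is an edge.

 A maximal chain of $\calL_w$ is therefore sent to a path from $u_w$ to $v_w$ with
 $N{-}1$ edges.
 By~\eqref{Eq:length}, this path is a maximal chain of $[u_w,v_w]$.
 In both posets, each interval of length two has exactly two middle elements.
 As $\varphi$ is injective, the set of images of maximal chains is closed under
 substitutions, and so it contains every maximal chain of $[u_w,v_w]$.
 Every element and every cover of $[u_w,v_w]$ lies on a maximal chain.
 Hence $\varphi$ is a bijection on elements and on covers, and it is an isomorphism.
\end{proof}

\subsection{The quasisymmetric function of a ladder}

Write $F_w:=F(\calL_w)=F([u_w,v_w])$, which is homogeneous of the same degree as $w$.
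We compare it to the function $f_w$ defined recursively by
\begin{equation}\label{Eq:fw}
  f_{\sfL\sfR}\ :=\ p\,,\qquad f_{w\sfR}\ :=\ pf_w\,,\qquad
  f_{w\sfL\sfR}\ :=\ \calD(pf_w)\,.
\end{equation}

\begin{lemma}\label{L:recursion}
 For every ladder word $w$, we have
 \begin{equation}\label{Eq:recursion}
   F_w\ =\ f_w\ +\ \sum_{w=w'\sfL\sfR w''} F_{w'\sfR}\cdot f_{\sfL\sfR w''}\,,
 \end{equation}
 the sum over all such factorizations with $w'$ nonempty.
\end{lemma}

Both $w'\sfR$ and $\sfL\sfR w''$ are ladder words, and their degrees add to the degree
of $w$.

\begin{proof}
 Record a multichain $\emptyset=S_0\subseteq S_1\subseteq\dotsb$ that ends at $E$ by
 the function $\tau\colon E\to\{1,2,\dotsc\}$, where $\tau(\varepsilon)$ is the least
 $t$ with $\varepsilon\in S_t$.
 All the sets $S_t$ are closed exactly when, for each $i$, the function $\tau$ has the
 same maximum $\mu_i$ on $A_i$ as on $B_i$.
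 Call such a function \demph{admissible}.
 By~\eqref{Eq:rank}, its contribution to $F_w$ is its \demph{weight},
 \[
   \prod_{\varepsilon\in E}x_{\tau(\varepsilon)}\Big/\prod_{i=1}^{r-1}x_{\mu_i}\,.
 \]
 Let $O_w$ be the path in $\Gamma_w$ formed by the last rung and all the right edges
 that follow it.
 Let $K_w^t$ be the sum of the weights of those admissible $\tau$ that are at most $t$
 on $O_w$.
 Then $K_w^0=0$, and $K_w^t$ converges coefficientwise to $F_w$ as $t\to\infty$.

 The ladder of $\sfL\sfR$ is one edge.
 Appending $\sfR$ to $w$ adds one edge to $O_w$ and imposes no new condition.
 Thus
 \begin{equation}\label{Eq:stepR}
   K^t_{\sfL\sfR}\ =\ p[t]\qquad\mbox{and}\qquad K^t_{w\sfR}\ =\ p[t]\,K^t_w\,.
 \end{equation}
 Up to the names of its vertices, $\Gamma_{w\sfL\sfR}$ is obtained from
 $\Gamma_{w\sfR}$ by adding a left edge and a rung.
 These form a new path $B_i$ whose partner $A_i$ is $O_{w\sfR}$, and
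 $O_{w\sfL\sfR}$ is the new rung.
 The admissible functions on $\Gamma_{w\sfR}$ with maximum $j$ on $O_{w\sfR}$ have
 total weight $K^j_{w\sfR}-K^{j-1}_{w\sfR}$.
 We extend one of these by choosing values on the two new edges with maximum $j$, where
 the value on the rung is at most $t$.
 If $j\leq t$, the sum over these choices multiplies the weight by
 \[
   \bigl(p[j]^2-p[j{-}1]^2\bigr)/x_j\ =\ p[j]+p[j{-}1]\,.
 \]
 If $j>t$, the left edge must have value $j$, and the factor is $p[t]$.
 Summing over $j$ gives
 \begin{equation}\label{Eq:stepLR}
   K^t_{w\sfL\sfR}\ =\ \sum_{j=1}^t\bigl(K^j_{w\sfR}-K^{j-1}_{w\sfR}\bigr)
     \bigl(p[j]+p[j{-}1]-p[t]\bigr)\ +\ p[t]\,F_{w\sfR}\,.
 \end{equation}

 We claim that for all $t$,
 \[
   K_w^t\ =\ f_w[t]\ +\ \sum_{w=w'\sfL\sfR w''} F_{w'\sfR}\cdot f_{\sfL\sfR w''}[t]\,.
 \]
 This holds for $w=\sfL\sfR$.
 The coefficients $F_{w'\sfR}$ do not depend upon $t$, and so we may
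 apply~\eqref{Eq:stepR} and~\eqref{Eq:stepLR} to each term separately.
 By~\eqref{Eq:stepR}, the claim for $w$ implies the claim for $w\sfR$.
 By~\eqref{Eq:D}, replacing $K^j_{w\sfR}$ by $f[j]$ in the sum in~\eqref{Eq:stepLR}
 gives $(\calD f)[t]$.
 That sum therefore supplies all terms of the claim for $w\sfL\sfR$, except the term
 with $w'=w$ and $w''$ empty.
 This remaining term is $p[t]\,F_{w\sfR}$.
 The claim follows by induction, and letting $t\to\infty$ completes the proof.
\end{proof}

\begin{lemma}\label{L:span}
 The polynomials $\gamma(f_w)$, for $w$ a ladder word of degree $j{+}1$, span
 $\calC_j$ over $\Z$.
\end{lemma}

\begin{proof}
 Let $V_j$ be their span.
 By Lemma~\ref{L:operators} and~\eqref{Eq:fw}, we have $V_0=\Z=\calC_0$ and
 $V_1=\Z\bc=\calC_1$.
 For $j\geq 2$, the same results and induction give
 \[
   V_j\ =\ \Pyr(\calC_{j-1})\ +\ G(\Pyr(\calC_{j-2}))\ \subseteq\ \calC_j\,.
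 \]
 If $y\in\calC_{j-2}$, then $V_j$ contains
 \[
   \Pyr(\Pyr(y))-G(\Pyr(y))\ =\ \Pyr(y)\,\bc\,,
 \]
 and hence it contains
 \[
   \Pyr(y\bc)-\Pyr(y)\,\bc\ =\ y\bd\,.
 \]
 Thus $V_j$ contains every $\cd$-word of degree $j$ that ends in $\bd$.

 We now induct on the number of letters $\bc$ at the end of a word.
 Suppose that $y$ is a $\cd$-word of degree $j{-}1$ that ends in exactly $i$ letters
 $\bc$.
 As $G(\bc)=\bd$ and $G(\bd)=\bc\bd$, each word in $G(y)$ ends in at most $i$ letters
 $\bc$, and so $G(y)\in V_j$ by induction.
 Then $y\bc=\Pyr(y)-G(y)$ lies in $V_j$.
\end{proof}

\begin{proposition}\label{P:top}
 For $m\geq 1$, the polynomials $\gamma(F_{w^1}\dotsb F_{w^j})$ span $\calC_{m-1}$
 over $\Z$, where $w^1,\dotsc,w^j$ ranges over all lists of ladder words whose degrees
 add to $m$.
\end{proposition}

\begin{proof}
 By Lemma~\ref{L:interval}, the product $F_{w^1}\dotsb F_{w^j}$ is the flag
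 quasisymmetric function of a product of Bruhat intervals.
 This is a Bruhat interval of length $m$, so its image under $\gamma$ lies in
 $\calC_{m-1}$ by Proposition~\ref{P:BiBr}.
 By~\eqref{Eq:recursion} and induction on the degree, each $f_w$ of degree $m$ is an
 integer combination of these products.
 The result follows from Lemma~\ref{L:span}.
\end{proof}

\subsection{Relabeling and the proof of the theorem}

For $z\in S_N$ and $k\geq 0$, define $z^{(k)}\in S_{N+k}$ as follows.
Add $k$ to every value of $z$ other than $1$, and then insert $2,3,\dotsc,k{+}1$
immediately after the first entry.
For example, $312^{(1)}=4213$.

\begin{lemma}\label{L:relabel}
 Let $[u,v]$ be an interval of length $m$ in $S_N$ with $u(1)=1$ and $v(1)\neq 1$, and
 suppose that $vu^{-1}$ has $N{-}m$ cycles.
 Then $[u^{(k)},v^{(k)}]$ is an interval of length $m{+}2k$, and
 \[
   \tpsi_{u^{(k)},v^{(k)}}\ -\ \gamma(F([u,v]))\ \in\
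   \calC_{m+1}\oplus\calC_{m+3}\oplus\dotsb\oplus\calC_{m+2k-1}\,.
 \]
\end{lemma}

\begin{proof}
 An inserted value is in no inversions of $u^{(k)}$.
 It is in exactly two inversions of $v^{(k)}$, one with the first entry and one with
 the value $1$.
 Thus $\ell(v^{(k)})-\ell(u^{(k)})=m+2k$.

 The quotient $v^{(k)}(u^{(k)})^{-1}$ is a relabeling of $vu^{-1}$ that fixes
 $2,\dotsc,k{+}1$, and so it has $N{+}k{-}m$ cycles.
 Multiplication by a transposition either merges two cycles or splits one.
 Hence a path from $u^{(k)}$ to $v^{(k)}$ has length at least $m$.
 If its length is $m$, then every step merges two cycles of the product of the earlier
 labels, so no label moves an inserted value.
 All vertices of such a path then have the form $z^{(k)}$.

 The map $z\mapsto z^{(k)}$ preserves the relative order of the original positions and
 of the original values.
 It therefore preserves the edges of the Bruhat graph, their directions, and the
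 lexicographic order of their labels.
 Thus it gives a bijection from the paths of length $m$ between $u$ and $v$ to those
 between $u^{(k)}$ and $v^{(k)}$, and this bijection preserves descent sets.
 In particular, $u^{(k)}<v^{(k)}$.
 It follows that $\tpsi_{u^{(k)},v^{(k)}}$ has no component of degree less than
 $m{-}1$, and that it agrees with $\tpsi_{u,v}$ in degree $m{-}1$.
 Proposition~\ref{P:BiBr} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:Main}$]
 Let $V$ be the $\Z$-span of the complete $\cd$-indices of the intervals of length $n$
 in $S_{2n}$.
 By Proposition~\ref{P:BiBr}, it is enough to show that $\calC_{m-1}\subseteq V$
 whenever $m=n-2k$ is positive.
 We induct on $k\geq 0$.

 Let $w^1,\dotsc,w^j$ be ladder words whose degrees add to $m$.
 Let $u$ and $v$ be the block sums in $S_{m+j}$ of the permutations $u_{w^i}$ and
 $v_{w^i}$, respectively.
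 Then $[u,v]$ is the product of the intervals $[u_{w^i},v_{w^i}]$.
 It has length $m$, we have $u(1)=1\neq v(1)$, and $vu^{-1}$ has $j$ cycles
 by~\eqref{Eq:cycle}.
 So Lemma~\ref{L:relabel} applies.
 The interval $[u^{(k)},v^{(k)}]$ has length $n$, and it lies in $S_{2n}$ because
 $m+j+k\leq 2m+k\leq 2n$.
 Its complete $\cd$-index differs from $\gamma(F_{w^1}\dotsb F_{w^j})$ by an element of
 $\calC_{m+1}\oplus\dotsb\oplus\calC_{n-1}$.
 This submodule is zero when $k=0$, and otherwise it lies in $V$ by induction.
 Thus $\gamma(F_{w^1}\dotsb F_{w^j})\in V$, and Proposition~\ref{P:top} gives
 $\calC_{m-1}\subseteq V$.
\end{proof}

\subsection{Intervals of lengths three and four}

Table~\ref{T:small} lists intervals from our construction that give bases for
$\calC_2\oplus\calC_0$ and for $\calC_3\oplus\calC_1$.
\begin{table}[htb]
 \caption{Spanning intervals of lengths three and four}\label{T:small}
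 \begin{tabular}{|c||l|c|l|l|}\hline
  $n$&Word&$k$&Interval&Complete $\cd$-index\\\hline\hline
  3&$\sfL\sfR\sfR\sfR$&0&$[1234,4123]$&$\bc^2+\bd$\rule{0pt}{12pt}\\
  3&$\sfL\sfR\sfL\sfR$&0&$[1324,3412]$&$\bc^2+2\bd$\\
  3&$\sfL\sfR$&1&$[123,321]$&$\bc^2+1$\\\hline
  4&$\sfL\sfR\sfR\sfR\sfR$&0&$[12345,51234]$&$\bc^3+2\bc\bd+2\bd\bc$\rule{0pt}{12pt}\\
  4&$\sfL\sfR\sfL\sfR\sfR$&0&$[13245,35124]$&$\bc^3+3\bc\bd+3\bd\bc$\\
  4&$\sfL\sfR\sfR\sfL\sfR$&0&$[14235,45123]$&$\bc^3+4\bc\bd+3\bd\bc$\\
  4&$\sfL\sfR\sfR$&1&$[1234,4213]$&$\bc^3+\bc\bd+\bd\bc+\bc$\\\hline
 \end{tabular}
\end{table}
For example, when $w=\sfL\sfR\sfR\sfL\sfR$, formula~\eqref{Eq:recursion} reads
$F_w=\calD(p^3)+p^4$.
Since $\gamma(p^3)=\bc^2+\bd$, Lemma~\ref{L:operators} gives
\[
  \gamma(F_w)\ =\ (2\bc\bd+\bd\bc)\ +\ (\bc^3+2\bc\bd+2\bd\bc)\,,
\]
which is the sixth row.

\subsection{Balanced digraphs}

Consider a finite acyclic digraph with a unique source and a unique sink whose edges
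are labeled by integers.
A path is \demph{rising} if its labels increase and \demph{falling} if they decrease.
The digraph is \demph{balanced} if, for every two vertices and every $m$, there are as
many rising as falling paths of length $m$ between them.
Ehrenborg and Readdy~\cite{ER20} showed that the sum of the descent words of the paths
from source to sink is then a $\cd$-polynomial.
Bruhat graphs are balanced, so Theorem~\ref{Th:Main} says that Bruhat graphs satisfy no
linear relations beyond those forced by balance and by the possible lengths of paths.
It was conjectured in~\cite{ER20} that balance also forces the coefficients of this
$\cd$-polynomial to be nonnegative.

\begin{proposition}\label{P:balanced}
 The Hasse diagram of the Boolean lattice of rank three has a balanced labeling by
 distinct integers whose $\cd$-index is $2\bc^2-\bd$.
\end{proposition}

\begin{proof}
 Call the atoms $y_1,y_2,y_3$ and the coatoms $z_1,z_2,z_3$.
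 Label the edges $\hat0\to y_i$ by $5,1,9$ and the edges $z_i\to\hat1$ by $3,10,7$, for
 $i=1,2,3$, respectively.
 Each of the six other edges lies on one maximal chain, and we label it as follows.
 \[
   \begin{array}{c|cccccc}
    \mbox{edge}&y_1z_3&y_1z_1&y_2z_1&y_2z_2&y_3z_2&y_3z_3\\\hline
    \mbox{labels of chain}&5,6,7&5,4,3&1,2,3&1,11,10&9,0,10&9,8,7\\
    \mbox{descent word}&\ba\ba&\bb\bb&\ba\ba&\ba\bb&\bb\ba&\bb\bb
   \end{array}
 \]
 The two chains through any atom have different second letters, and the two chains
 through any coatom have different first letters.
 Thus each interval of length two has one rising and one falling path.
 There are two rising and two falling paths from $\hat0$ to $\hat1$, and so the labeling
 is balanced.
 The sum of the descent words is
 $2\ba\ba+2\bb\bb+\ba\bb+\bb\ba=2\bc^2-\bd$.
\end{proof}

\end{document}
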